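\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\paragraph{Proof:}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\title{Filling real curves by complex curves in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Abstract. We prove that the plurisubharmonic hull of a smooth compact real curve in an almost complex Stein manifold of any dimension is obtained by attaching a $J$-complex curve of finite area. This extends the theorem of Wermer, Bishop and Stolzenberg to non-integrable structures. In particular, a closed curve bounds a $J$-complex curve if and only if its action is positive for every exact symplectic form taming $J$.

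\section{Introduction}

Pseudoholomorphic curves with boundary on a given real submanifold have been a basic tool of symplectic and complex geometry since Gromov's paper \cite{Gr}. They are usually found by deforming a known curve, either locally through the Bishop equation or globally by a continuity argument with an area bound. Sukhov and Tumanov \cite{ST1,ST2} used the local method to fill one side of a real hypersurface by attached discs.

By the maximum principle, attached curves lie in the plurisubharmonic hull of the submanifold. We study the converse question: is the hull filled by complex curves? We answer it when the submanifold is a real curve. In this case the boundary value problem is overdetermined, and there is no complex curve from which to start a deformation.

We call an almost complex manifold $(M,J)$ {\it Stein} if it has a smooth strictly plurisubharmonic exhaustion function. The {\it hull} of a compact set $K\subset M$ is
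$$\widehat K=\{x\in M:\ u(x)\le \max_K u \text{ for all smooth plurisubharmonic } u \text{ on } M\}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $(M,J)$ be an almost complex Stein manifold of complex dimension $n\ge2$. Let $K$ be a compact subset of a smooth one-dimensional real submanifold of $M$. Then $C=\widehat K\setminus K$ is a (possibly empty) $J$-complex curve of finite area in $M\setminus K$. The boundary of the current $[C]$ is an integer combination of the closed curves contained in $K$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(M,J)$ be as above.
\begin{itemize}
\item[(a)] Every smooth embedded compact arc is equal to its hull.
\item[(b)] If $\gamma$ is a smooth simple closed curve and $\widehat\gamma\ne\gamma$, then $C=\widehat\gamma\setminus\gamma$ is an irreducible $J$-complex curve with $\partial[C]=\pm[\gamma]$.
\item[(c)] An oriented smooth simple closed curve $\gamma$ bounds a relatively compact $J$-complex curve of finite area if and only if $\int_\gamma\beta>0$ for every $1$-form $\beta$ on $M$ such that $d\beta$ tames $J$. It suffices to test the forms $\beta=d^cu$ with $u$ strictly plurisubharmonic.
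\end{itemize}
\end{corollary}

For the standard structure on $\C^n$, Theorem \ref{main} is due to Wermer \cite{We} for real analytic curves and to Bishop \cite{Bi} and Stolzenberg \cite{St} for smooth ones. Part (c) of the corollary corresponds to the linking criterion of Alexander and Wermer \cite{AW}; see also Harvey and Lawson \cite{HL}. The classical proofs project the hull to $\C$ by a holomorphic function and count the points in the fibers. A general almost complex manifold has no holomorphic functions, even locally, and for $n\ge3$ it has no complex hypersurfaces.

The closest results for non-integrable $J$ are the regularity theorems of Rivi\`ere and Tian \cite{RT} and of De Lellis, Spadaro and Spolaor \cite{DSS}. They assume that a closed integer rectifiable current is given, and our main task is to produce one. We know of no earlier theorem on the analytic structure of hulls for non-integrable $J$.

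The paper is organized as follows. Section 2 collects facts on currents and on sets satisfying the local maximum principle. Section 3 is the analytic core. It studies the part of a positive pluriharmonic current $T$ that has positive density. For complex manifolds, rectifiable pluriharmonic currents were studied in \cite{DL}, and global results on the density appear in \cite{DNN}. We test the product $T\times T$ with a variant of Skoda's kernel \cite{Sk}. The resulting inequality is a local analogue of the energy method of Forn\ae ss and Sibony \cite{FS}. The new point is that if the kernel is built from an isometric embedding into Euclidean space, then the term containing $\partial T$ is an exact sum of squares for every $J$.

In Section 4 we deduce our key result, which is local. Following S\l odkowski \cite{Sl}, we call a closed set $X$ a {\it maximum set} if there is no point $x\in X$ at which a function strictly plurisubharmonic near $x$ attains a local maximum on $X$.

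\begin{theorem}\label{key}
Let $X$ be a maximum set in an almost complex manifold $M$. Let $X_\infty$ be the set of points of $X$ having no neighborhood in which $X$ has finite two-dimensional Hausdorff measure. Then $X\setminus X_\infty$ is a $J$-complex curve in $M\setminus X_\infty$, and $X_\infty$ is again a maximum set.
\end{theorem}

In particular, a maximum set of locally finite area is a $J$-complex curve. For hulls in $\C^n$ this goes back to \cite{Al,Ba,Si}. Section 5 treats the boundary. At a point of the real curve where a strictly plurisubharmonic function is maximal on a maximum set, we change $J$ on the opposite side so that the set continues across the curve. This is a substitute for the push-out hypothesis of \cite{HL}. Theorem \ref{main} then follows from Theorem \ref{key}. We do not treat curves of low regularity.

\section{Preliminaries}

\subsection{Almost complex manifolds and positive currents}

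Manifolds, structures and plurisubharmonic (psh) functions are $C^\infty$ unless stated otherwise. We fix a Hermitian metric, and area means the Hausdorff measure $\HH$. The letters $c,C$ also denote positive constants that may change from line to line.

Put $d^cf=-df\circ J$. The Levi form of $f$ is $Lf(v)=dd^cf(v,Jv)$. Every vector $v$ is tangent to a $J$-holomorphic disc, and $Lf(v)$ is the Laplacian of $f$ along such a disc (see \cite{IR}). On a complex line we have $df\wedge d^cg=dg\wedge d^cf$. The squared distance to a real curve is strictly psh near the curve. We fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta'>0$ on $(0,\infty)$.

A {\it positive current} is a functional on $2$-forms of the form
$$T(\Phi)=\int\Phi_x(v,Jv)\,dm(x,v),$$
where $m$ is a positive Radon measure on the unit tangent bundle. Its mass measure $\sigma$ is the projection of $m$ to $M$, and $\partial T(\beta)=T(d\beta)$. We call $T$ {\it pluriharmonic} if $T(dd^cf)=0$ for all test functions $f$. If $V$ is a countably $2$-rectifiable set with complex tangent lines, then $[V]$ denotes integration over $V$ with the complex orientation.

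A {\it $J$-complex curve} in an open set is a closed subset of locally finite area which, outside a discrete set of non-isolated points, is a smooth real surface with $J$-invariant tangent planes. Its current of integration is closed. It is irreducible if its smooth part is connected. We use two facts about a closed current $[V]$ of locally finite mass. Such a current is semicalibrated by the Hermitian form.
\begin{itemize}
\item[(R1)] The singular set of $[V]$ is discrete \cite{DSS}. Hence $\supp[V]$ is a $J$-complex curve.
\item[(R2)] The associated varifold has locally bounded mean curvature. Hence \cite{All}, locally uniformly, its mass in a small ball of radius $r$ centered on its support is at least $cr^2$, and the support is smooth near every point of density one.
\end{itemize}
We also use the support and constancy theorems for flat chains \cite[4.1.20, 4.1.31]{Fe}.

\subsection{Maximum sets}

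The two lemmas below are standard in the integrable case. The second one is due to Duval and Sibony \cite{DS}.

\begin{lemma}\label{hull}
Let $M$ be Stein and $X=\widehat K$. If $f$ is psh (resp.\ strictly psh) near $X$, then $f$ agrees near $X$ with a psh (resp.\ strictly psh) function on $M$. The set $X\setminus K$ is a maximum set in $M\setminus K$.
\end{lemma}

\proof Let $\chi$ be a cut-off function, supported in the domain of $f$ and equal to $1$ on a neighborhood $U$ of $X$. Let $\varphi$ be a strictly psh exhaustion, negative on $X$. There are finitely many strictly psh functions $u_i$, negative on $X$, such that the sets $\{u_i>0\}$ cover $\{\varphi\le0\}\setminus U$. For large $C$ the function $\chi f+C(\Theta(\varphi)+\sum\Theta(u_i))$ has the required properties.

Suppose a strictly psh $f$ has a local maximum on $X$ at $x\notin K$. Subtracting a small multiple of the squared distance to $x$, we make the maximum strict. For small $\delta>0$, the function $\Theta(f-f(x)+\delta)$ extends by zero from a small ball to a psh function near $X$. It is positive at $x$ and vanishes on $K$. By the first part, this contradicts $x\in\widehat K$.

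\begin{lemma}\label{green}
Let $X$ be a maximum set, let $\overline D$ be a compact coordinate ball carrying a strictly psh function $\psi$, and let $p\in X\cap D$. There are a positive current $T_p$ supported in $X\cap\overline D$ and a probability measure $\mu$ on $X\cap bD$ such that
$$T_p(dd^cf)=\int f\,d\mu-f(p)\qquad\text{for all smooth } f.$$
\end{lemma}

\proof Normalize $\psi$ so that $L\psi>1$ on unit vectors, and let $a$ be its oscillation on $\overline D$. Given $f$, let $\delta\ge0$ be the least number such that $Lf\ge-\delta$ on unit vectors over $X\cap\overline D$. Then $f+\delta'\psi$ is strictly psh near this set for $\delta'>\delta$. Hence
$$\max_{X\cap bD}f-f(p)+a\delta\ge0 .$$
Consider the functionals $f\mapsto\int f\,d\mu-f(p)-T(dd^cf)$, where $\mu$ is a probability measure on $X\cap bD$ and $T$ is a positive current on $X\cap\overline D$ of mass at most $a$. They form a weakly compact convex set whose support function is the left side above. By the Hahn--Banach theorem this set contains $0$.

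\section{Analysis of pluriharmonic currents}

The model for this section is $T=\nu[V]$, where $V$ is a complex curve and $\nu$ is a positive harmonic function on $V$. The vector field $Z$ below plays the role of $\nabla\nu$.

\begin{proposition}\label{structure}
Let $T$ be a positive pluriharmonic current. Then $T=\nu[V]+T_d$, where $V$ is countably $2$-rectifiable with complex tangent lines, $\nu>0$ is locally bounded on $V$, and $T_d$ is a positive current with no mass on sets of finite area. There is a tangent vector field $Z\in L^2_{loc}(V,\HH)$ with the following properties. If $f$ is smooth on $[0,\infty)$ and vanishes near $0$, then
\begin{equation}\label{chain}
(f(\nu)[V])(d\beta)=-\int_Vf'(\nu)\,\beta(JZ)\,d\HH
\end{equation}
for all test $1$-forms $\beta$. If $f$ is also convex, then for all test functions $\eta\ge0$
\begin{equation}\label{convex}
(f(\nu)[V])(dd^c\eta)\ge\int_V\eta f''(\nu)|Z|^2\,d\HH .
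\end{equation}
\end{proposition}

Since (\ref{chain}) determines $Z$, the statement is local. We therefore take $M$ to be a ball of diameter less than $1/2$, relatively compact in the domain of $T$. By Nash's theorem we assume that a neighborhood of $\overline M$ is isometrically embedded in $\R^N$, with coordinates $x_1,\dots,x_N$.

\subsection{The Levi form of the distance}

For $v\in T_xM$ put $H_x(v)=(Lx_1(v),\dots,Lx_N(v))$. This is the Laplacian of a $J$-holomorphic disc tangent to $v$. Such discs are conformal, so $H_x(v)$ is orthogonal to $v$ and $Jv$.

Give $M\times M$ the product structure. For $x,y\in M$ and $0<r<1/2$ put
$$h=y-x,\quad t=(|h|^2+r^2)^{1/2},\quad s=\log t,\quad A=dd^cs,\quad B=ds\wedge d^cs .$$
Let $\xi\in T_xM$ and $v\in T_yM$ be unit vectors spanning complex lines $\ell_x$ and $\ell_y$. The plane $W=\ell_x\oplus\ell_y$ is tangent to a product of two discs, so $A$ and $B$ restrict to $(1,1)$-forms on $W$. We identify them with the Hermitian forms $A(w)=A(w,Jw)$ and $B(w)=B(w,Jw)$. We evaluate $4$-forms on $(\xi,J\xi,v,Jv)$. Put
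$$d=\dist(h,\ell_y),\qquad \Lambda=1+(r^2+d^2)/t^4 .$$

\begin{lemma}\label{levi}
We have
\begin{equation}\label{Av}
A(v)=2(r^2+d^2)/t^4+h\cdot H_y(v)/t^2,\qquad |h\cdot H_y(v)|\le Cd .
\end{equation}
There is a function $E=E(x,\ell_x,y,\ell_y,r)$ with $t^{-2}\le E\le Ct^{-4}$ such that, for $0<\eps\le1$,
\begin{align}
|(ds\wedge A)(\xi,v,Jv)|&\le C(E\Lambda)^{1/2},\label{flux}\\
\eps B\wedge A+A\wedge A&\ge c\eps E-C\eps t^{-2}-C(E\Lambda)^{1/2}.\label{pos}
\end{align}
\end{lemma}

\proof For bounded $w=(w_1,w_2)\in W$ put $p=w_2-w_1$ and $p'=Jw_2-Jw_1$, viewed as vectors in $\R^N$. Differentiation along a disc gives
$$B(w)=\frac{(h\cdot p)^2+(h\cdot p')^2}{t^4},\quad A(w)=\frac{|p|^2+|p'|^2+h\cdot(H_y(w_2)-H_x(w_1))}{t^2}-2B(w).$$
For $w=(0,v)$ this is (\ref{Av}).

Let $P$ be the orthogonal projection onto $T_xM$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product there. On $T_yM$ write $P=P'+P''$, with $P'$ complex linear and $P''=O(t)$ antilinear. The vectors $Pv$ and $PJv$ are orthonormal up to $O(t^2)$, so $\langle P'v,P''v\rangle=O(t^2)$. Also $Ph$ lies within $d+O(t^2)$ of the line $P'\ell_y$. Hence
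$$\langle P''w_2,Ph\rangle=O(t(d+t^2))=O(t^3\Lambda^{1/2}).$$
Put $q(w)=P'w_2-w_1$. Then $Pp=q+P''w_2$ and $Pp'=J(q-P''w_2)$. The normal components of $p$ and $p'$ are $O(t)$, and that of $h$ is $O(t^2)$. Introduce the nonnegative Hermitian forms
$$G=|q|^2/t^2,\qquad B_0=|\langle q,Ph\rangle|^2/t^4,\qquad A_0=2(G-B_0).$$
The preceding relations give $B(w)^{1/2}=B_0(w)^{1/2}+O(t\Lambda^{1/2})$ and
$$(A-A_0)(w)=h\cdot(H_y(w_2)-H_x(w_1))/t^2-2(B-B_0)(w)+O(1).$$

Choose the basis $w^1=(0,v)$, $w^2=(\xi,\alpha v)$ of $W$, where the bounded complex number $\alpha$ is determined by $q(w^2)\perp q(w^1)$. Put
$$b=1+|q(w^2)|/t,\qquad E=b^2/t^2 .$$
Both $b$ and $\Lambda^{1/2}$ lie between $1$ and $C/t$. Since $|\xi-\alpha v|\le Ctb$, we have $H_x(\xi)=H_y(\alpha v)+O(tb)$. Thus, up to constant factors, the matrix entries in this basis are bounded as follows:
$$\begin{array}{c|ccc}
&11&12&22\\ \hline
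A_0&\Lambda&b\Lambda^{1/2}&b^2\\
A-A_0&\Lambda^{1/2}&\Lambda^{1/2}+b&b\\
B&t^{-2}&b/t&b^2\\
B-B_0&1/t&1/t&b
\end{array}$$
The $12$ entries of $A_0$ and $B$ are bounded by the Cauchy--Schwarz inequality, and those of the other two forms by their norms.

In (\ref{flux}) we may replace $\xi$ by $w^2$. The left side is then at most $C(b\Lambda+b\Lambda^{1/2}/t)$, which proves (\ref{flux}). The wedge product of two Hermitian forms $F,F'$ is $F_{11}F'_{22}+F_{22}F'_{11}-2\,{\rm Re}\,F_{12}\overline{F'_{12}}$. So the table gives
$$A\wedge A=A_0\wedge A_0+O(b\Lambda^{1/2}/t),\qquad B\wedge A=B_0\wedge A_0+O(b/t^2).$$
Finally, $B_0$ has rank at most one and $G$ is diagonal. Therefore
$$B_0\wedge A_0+\tfrac14A_0\wedge A_0=G\wedge G\ge c(b-1)^2/t^2 .$$
Both terms on the left are nonnegative, and (\ref{pos}) follows.

\subsection{The density}

Let $\chi$ be a cut-off function equal to $1$ near $\overline M$, and fix $x\in M$. Since $T(dd^c_y(\chi s))=0$, the quantity $T(\chi\,dd_y^cs)$ is an integral over $\supp d\chi$. It is therefore uniformly bounded and converges as $r\to0$. By (\ref{Av}),
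\begin{equation}\label{Lambda}
\int\Lambda\,dm(y,v)\le C,\qquad \sigma(\{|y-x|<r\})\le Cr^2 .
\end{equation}
In particular $\Lambda_0=1+d^2/|h|^4$ has bounded integral. By dominated convergence in (\ref{Av}), the limit
$$\nu(x)=\lim_{r\to0}\frac1\pi\int\frac{r^2}{t^4}\,d\sigma(y)$$
exists. It is bounded, additive in $T$, and comparable to the upper $2$-density of $\sigma$ at $x$.

Put $V=\{\nu>0\}$. By the density theorems \cite[2.10.19]{Fe}, $\sigma$ is comparable to $\HH$ on each set $\{\nu\ge c\}$, and the restriction of $\sigma$ to $\{\nu=0\}$ vanishes on sets of finite area.

Exchange $x$ and $y$ in the bound for $\Lambda_0$ and apply Fubini's theorem. For $m$-almost every $(x,\xi)$ we get
$$\int\dist(y-x,\ell_x)^2\,|y-x|^{-4}\,d\sigma(y)<\infty .$$
So $\ell_x$ is an approximate tangent plane of $\{\nu\ge c\}$ at almost every point of this set. By \cite[Theorem 15.19]{Ma}, $V$ is countably rectifiable, and $\ell_x=T_xV$ for $m$-almost every $(x,\xi)$ over $V$. At almost every $x\in V$ the blow-ups of $m$ converge to a multiple of the area measure of $T_xV$, with directions in $T_xV$. By the definition of $\nu$, the multiple is $\nu(x)$. This gives the decomposition $T=\nu[V]+T_d$.

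From now on we put
$$r=\exp(-\eps^{-2}),\qquad k(x,y)=\frac{\eps}{2\pi}\,t^{\eps-2},$$
and let $\eps\to0$. Note that $r^\eps\to0$. Dyadic summation in (\ref{Lambda}) gives
\begin{equation}\label{dyadic}
\int_{|h|<\delta}k\,d\sigma(y)\le C\delta^\eps,\qquad \int r^2t^{\eps-4}\,d\sigma(y)\le Cr^\eps .
\end{equation}
Let $F(y,\ell,e)$ be a bounded continuous function of a point, a complex line and a unit vector of $\R^N$. For $\sigma$-almost every $x$ we have, boundedly,
\begin{equation}\label{limit}
\int k\,F(y,\ell_y,h/|h|)\,dm(y,v)\longrightarrow\nu(x)\cdot\operatorname*{mean}_{e\in T_xV,\ |e|=1}F(x,T_xV,e),
\end{equation}
where the right side is $0$ if $\nu(x)=0$. Indeed, the region $|h|<\sqrt r$ is negligible by (\ref{dyadic}), and outside it we may replace $t$ by $|h|$. The integral of $F$ over $|h|<\delta$ equals $\pi\delta^2$ times the right side, plus $o(\delta^2)$. Integration by parts in $\delta$ gives (\ref{limit}).

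\subsection{The energy inequality}

Put $\Omega=\frac14dd^c|h|^2=t^2(B+A/2)$. With $\kappa=(2-\eps)/4\pi$, we have on $W$
\begin{equation}\label{dk}
dk\wedge\Omega=-\kappa\eps t^\eps\,ds\wedge A,\qquad dd^ck\wedge\Omega=-\kappa\eps t^\eps(\eps B\wedge A+A\wedge A).
\end{equation}
The part of $\Omega$ of degree one in each variable is
\begin{equation}\label{mixed}
-\tfrac12\sum_l(dx_l\wedge d^cy_l-d^cx_l\wedge dy_l).
\end{equation}
The kernel $k$ is a positive mixture of Gaussians in $x-y$. Hence $(a,a')\mapsto(a\otimes a')(k)$ is a positive semidefinite product on compactly supported distributions in $\R^N$. We write $\|\cdot\|$ for its seminorm. For a test $1$-form $\beta$, let $S_\beta$ be the distribution $f\mapsto\partial T(f\beta)$.

\begin{lemma}\label{energy}
Let $\chi\ge0$ be a test function and $\zeta=\chi(x)\chi(y)$. Put
$$\mathcal N=\sum_l\left(\|S_{\chi dx_l}\|^2+\|S_{\chi d^cx_l}\|^2\right),$$
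$$I=\eps^2\iint\zeta t^\eps E\,dm\,dm,\qquad R=\eps\iint\zeta^{1/2}t^\eps(E\Lambda)^{1/2}\,dm\,dm .$$
Then $I$ is bounded, $R\to0$, and $\limsup\mathcal N\le T(\nu\,dd^c(\chi^2))$.
\end{lemma}

\proof Extend $d^c$ to forms by conjugating $d$ with the action of $J$. On a product of two discs this is the usual operator $i(\overline\partial-\partial)$. Let $\Phi$ be a test $2$-form on $M\times M$. Since $T$ is pluriharmonic, the parts of $\Phi$ of degree two in one variable contribute nothing to $(T\times T)(dd^c\Phi)$. For $1$-forms $a,a'$ put $a^c=-a\circ J$. On complex lines $d^ca=-d(a^c)$, so
$$(T\times T)\big(dd^c(a(x)\wedge a'(y))\big)=\partial T(a)\,\partial T(a'^c)-\partial T(a^c)\,\partial T(a').$$
By (\ref{mixed}) it follows that $(T\times T)(dd^c(f(x)g(y)\Omega))$ equals
$$\sum_l\big(\partial T(f\,dx_l)\,\partial T(g\,dx_l)+\partial T(f\,d^cx_l)\,\partial T(g\,d^cx_l)\big).$$
Sums of products $f(x)g(y)$ are dense among test functions. Hence
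$$\mathcal N=(T\times T)(dd^c(\zeta k\Omega)).$$
On $W$ we have $dd^c(\zeta k\Omega)=dd^c(\zeta k)\wedge\Omega$. Using the symmetry in $x$ and $y$, we obtain
$$\mathcal N=(T\times T)\big(\zeta\,dd^ck\wedge\Omega+4\chi(y)\,dk\wedge d^c\chi(x)\wedge\Omega+k\,dd^c\zeta\wedge\Omega\big).$$
Now use (\ref{dk}), Lemma \ref{levi}, (\ref{dyadic}) and the inequality $|d\chi|^2\le C\chi$. We get
$$\mathcal N+cI\le(T\times T)(k\,dd^c\zeta\wedge\Omega)+CR+C\eps .$$
If $x=y$ and $\ell_x=\ell_y$, then $\Omega(w)=|w_2-w_1|^2$, and so $dd^c\zeta\wedge\Omega=L(\chi^2)(\xi)$. By (\ref{limit}), the first term on the right tends to $T(\nu\,dd^c(\chi^2))$. By (\ref{Lambda}), $R\le CI^{1/2}$. Since $\mathcal N\ge0$, the quantity $I$ is bounded.

To estimate $R$, split the integral at $|h|=\delta$ and use (\ref{dyadic}):
$$R\le C_\delta\,\eps+I^{1/2}\Big(\iint_{|h|<\delta}\Lambda_0\,dm\,dm+Cr^\eps\Big)^{1/2}.$$
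Letting $\eps\to0$ and then $\delta\to0$ shows that $R\to0$. The lemma follows.

\subsection{Proof of Proposition \ref{structure}}

Fix a test function $\chi_0\ge0$ equal to $1$ on an open set $U$. We prove (\ref{chain}) and (\ref{convex}) in $U$.

\paragraph{Step 1: the field $Z$.} For a test $1$-form $\beta$ put $U_\beta(x)=\partial T(k(x,\cdot)\beta)$. We claim that for every smooth function $a$,
\begin{equation}\label{comm}
U_{a\beta}-aU_\beta\to0\quad\text{boundedly, $\sigma$-almost everywhere.}
\end{equation}
The difference is $T_y\big(d_y[k\,(a(y)-a(x))\beta]\big)$. With $e=h/|h|$, its integrand is
$$k\,\big[da-2(\nabla a\cdot e)(e\cdot dy)\big]\wedge\beta+k\,O(|h|+\eps+r^2/t^2).$$
On a complex line, the mean of the bracket over the unit vectors $e$ of that line is zero. So (\ref{comm}) follows from (\ref{limit}) and (\ref{dyadic}).

For $F\in L^2(\sigma)$ we have $\|F\sigma\|^2\le\int F^2\left(\int k\,d\sigma\right)d\sigma$. The right side is at most $C\int F^2d\sigma$ and tends to $\int F^2\nu\,d\sigma$. Since $\int U_\beta F\,d\sigma$ is the product of $S_\beta$ and $F\sigma$, Lemma \ref{energy} shows that the functions $U_{\chi_0dx_l}$ are bounded in $L^2(\sigma)$. Pass to a sequence $\eps\to0$ along which they converge weakly, to limits $Y_l$. By (\ref{comm}), $Y=(Y_l)$ is tangent to $M$, and
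\begin{equation}\label{weak}
U_{\chi_0\beta}\rightharpoonup\beta(Y)\quad\text{in }L^2(\sigma)\text{ for every smooth $1$-form }\beta .
\end{equation}
Put $Z=JY$. For $\chi\ge0$ supported in $U$ we have
$$\|S_{\chi dx_l}\|^2\ge2\int U_{\chi dx_l}F\,d\sigma-\|F\sigma\|^2 .$$
Pass to the limit and take the supremum over $F$. Do the same for $\chi d^cx_l$, and sum over $l$. This gives $\liminf\mathcal N\ge2\int\chi^2|Z|^2\nu^{-1}d\sigma$. Hence $Z=0$ almost everywhere in $U\setminus V$. With $Q=\nu T=\nu^2[V]$, Lemma \ref{energy} yields
\begin{equation}\label{square}
Q(dd^c\eta)\ge2\int_V\eta|Z|^2\,d\HH
\end{equation}
for $\eta=\chi^2$. Approximating by $(\eta+\delta)\chi^2$, with $\chi=1$ on $\supp\eta$, extends this to all test functions $\eta\ge0$ in $U$.

\paragraph{Step 2: smooth approximations of $\nu$.} Put
$$u(x)=T_y(\chi_0(y)k\Omega)=\int\chi_0(y)\,k\,\big(1+\tfrac12h\cdot H_y(v)\big)\,dm(y,v).$$
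After shrinking $M$, this is a smooth nonnegative function. By (\ref{limit}), $u\to\nu$ boundedly almost everywhere in $U$. Since $\Omega$ is closed, Cartan's formula and (\ref{mixed}) give, locally uniformly in $U$,
$$du(\xi)=\int\chi_0\,(dk\wedge\Omega)(\xi,v,Jv)\,dm-\tfrac12\sum_l\big(\xi_lU_{\chi_0d^cx_l}+(J\xi)_lU_{\chi_0dx_l}\big)+O(\eps).$$
Consider the integral as a function of $(x,\xi)$, and apply (\ref{dk}), (\ref{flux}) and Lemma \ref{energy} with $\chi=\chi_0$. Its $L^1(m)$ norm over $U$ is at most $CR\to0$. By Cauchy--Schwarz and (\ref{Lambda}), its squared $L^2(m)$ norm is at most $CI$. So it tends weakly to $0$ in $L^2(m)$. By (\ref{weak}) we conclude that
\begin{equation}\label{du}
du(\xi)\rightharpoonup\xi\cdot Z,\qquad du(J\xi)\rightharpoonup J\xi\cdot Z\qquad\text{in }L^2_{loc}(m)\text{ over }U.
\end{equation}

\paragraph{Step 3: the boundary of $Q$.} Let $\beta$ be a test form in $U$. Then $T(u\,d\beta)=\partial T(u\beta)-T(du\wedge\beta)$, and
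$$\partial T(u\beta)=\int\chi_0(y)\Big[U_\beta(y)+\tfrac12\sum_lH_y(v)_l\,\big(y_lU_\beta(y)-U_{x_l\beta}(y)\big)\Big]dm(y,v).$$
By (\ref{comm}) and (\ref{weak}) this tends to $\int\beta(Y)\,d\sigma$. Let $Y'$ be the orthogonal projection of $Y$ to $T_xV$. By (\ref{du}), $-T(du\wedge\beta)\to\int\beta(Y')\,d\sigma$. Thus $\partial Q=(Y+Y')\sigma$.

We claim that $Y=Y'$. Let $a$ be a $C^1$ function and $\eta$ a test function. The cycle $\partial Q$ has finite mass, so it annihilates $d(\eta\,\delta\tanh(a/\delta))$. Letting $\delta\to0$ gives $da(Y+Y')=0$ almost everywhere on $\{a=0\}$. Apply this to the defining functions of countably many $C^1$ surfaces that cover almost all of $V$. We find that $Y$, and hence $Z$, is tangent to $V$. Therefore
\begin{equation}\label{dQ}
Q(d\beta)=-2\int_V\nu\,\beta(JZ)\,d\HH .
\end{equation}

\paragraph{Step 4: the chain rule.} Put $g(\nu)=f(\nu)/\nu^2$, and apply (\ref{dQ}) to the form $g(u)\beta$. Since $u\to\nu$ boundedly almost everywhere, (\ref{du}) allows passage to the limit:
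$$Q(g(\nu)\,d\beta)=-\int_V\big(2\nu g(\nu)+\nu^2g'(\nu)\big)\beta(JZ)\,d\HH .$$
This is (\ref{chain}).

By (\ref{dQ}), inequality (\ref{square}) reads $-\int_V\nu\,d\eta(Z)\,d\HH\ge\int_V\eta|Z|^2d\HH$. For convex $f$, put $g(\nu)=f'(\nu)/\nu\ge0$ and replace $\eta$ by $\eta g(u)$. In the limit we get
$$-\int_Vf'(\nu)\,d\eta(Z)\,d\HH\ge\int_V\eta\,\big(g(\nu)+\nu g'(\nu)\big)|Z|^2d\HH=\int_V\eta f''(\nu)|Z|^2d\HH .$$
By (\ref{chain}), the left side is $(f(\nu)[V])(dd^c\eta)$. This proves the proposition.

\section{Analytic structure of maximum sets}

Fix a smooth convex function $f$ on $\R$ with $f=0$ on $(-\infty,1/2]$, $f''>0$ on $[1,2]$ and $f'=1$ on $[3,\infty)$. For $\lambda>0$ put $f_\lambda(x)=\lambda f(x/\lambda)$.

\begin{proposition}\label{interior}
Let $X$ be a maximum set and let $D$ be a small ball centered at $x_0\in X$. Suppose $\psi$ is strictly psh near $\overline D$, with $\psi(x_0)>0$ and $\psi<0$ on $X_\infty\cap bD$. Then $X$ is a $J$-complex curve near $x_0$.
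\end{proposition}

\proof Choose a ball $D_0\Subset D$ centered at $x_0$ on which $\psi\ge c>0$. The compact set $K'=X\cap bD\cap\{\psi\ge0\}$ misses $X_\infty$. So it has a neighborhood $O$, at positive distance from $D_0$, with $\HH(X\cap O)<\infty$. Take a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ near $K'$ and $\supp(1-\eta)\subset O$.

For each $p\in X\cap D_0$ fix a current $T_p$ from Lemma \ref{green}. For a finite set $P\subset X\cap D_0$ put $T=\sum_{p\in P}T_p$. This current is pluriharmonic in $D\setminus P$, so Proposition \ref{structure} applies there. Put
$$T_\lambda=T-f_\lambda(\nu)[V]=T_d+(\nu-f_\lambda(\nu))[V].$$
It is positive, and $c\min(\nu,\lambda)\le\nu-f_\lambda(\nu)\le C\lambda$. In particular its mass in $O\cap D$ is at most $C\lambda\HH(X\cap O)$. By (\ref{convex}),
\begin{equation}\label{super}
T_\lambda(dd^c\phi)+\int_V\phi f_\lambda''(\nu)|Z|^2d\HH\le0
\end{equation}
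for all test functions $\phi\ge0$ in $D\setminus P$.

By (\ref{Av}), the functions $\log|y-p|$ have Levi forms bounded below. So for small $\delta>0$ the function
$$\psi_\delta(y)=\psi(y)+\delta\sum_{p\in P}\log|y-p|\le\psi(y)$$
satisfies $L\psi_\delta\ge\frac12L\psi$. It is also bounded in $C^1(O\cap D)$, independently of $P$. The function $\eta\,\Theta(\psi_\delta)$ vanishes near $P\cup(X\cap bD)$, so we may use it as $\phi$ in (\ref{super}). The terms containing derivatives of $\eta$ are supported in $O$. Hence
$$T_\lambda\big(\eta\,dd^c\Theta(\psi_\delta)\big)\le C_0\lambda,$$
with $C_0$ independent of $\delta$, $\lambda$ and $P$. Letting $\delta\to0$, we see that the mass of $T_\lambda$ in $D_0\setminus P$ is at most $C\lambda$. Letting $\lambda\to0$ gives
\begin{equation}\label{area}
T_d=0\ \text{ in }D_0\setminus P,\qquad\HH(V\cap D_0)\le C_1,
\end{equation}
with $C_1$ independent of $P$.

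Next we show that $[V]$ is closed. By (\ref{super}) and the mass bound, on each compact subset of $D_0\setminus P$ we have
$$\int_{V\cap\{\lambda<\nu<2\lambda\}}|Z|^2d\HH\le C\lambda^2 .$$
Let $g$ be smooth, with $g=0$ on $[0,1]$ and $g=1$ on $[2,\infty)$. By (\ref{chain}) and Cauchy--Schwarz, for a test form $\beta$ in $D_0\setminus P$,
$$|(g(\nu/\lambda)[V])(d\beta)|\le C\,\HH(V\cap D_0\cap\{\nu<2\lambda\})^{1/2}\to0 .$$
So $\partial[V]$ is supported in $P$, and it vanishes by the support theorem. By (R1), $C_P=\supp[V]$ is a $J$-complex curve in $D_0$, contained in $X$. If $\phi=1$ near $p\in P$ and $\phi$ has small support, then $T_p(dd^c\phi)=-1$. Since $T=\nu[V]$ in $D_0\setminus P$, it follows that $P\subset C_P$.

Finally, write $V=V_P$. Since $\nu$ is additive, $V_P$ increases with $P$. Let $D_1\Subset D_0$ be a smaller ball centered at $x_0$, and suppose $p\in X\cap D_1$ is not in $C_P$. Then $[V_{P\cup\{p\}}\setminus V_P]$ is closed and has $p$ in its support. By (R2) its mass in $D_0$ is at least a fixed positive constant. By (\ref{area}) we can enlarge $P$ in this way only finitely many times. Hence $X\cap D_1=C_P\cap D_1$ for some $P$.

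\paragraph{Proof of Theorem \ref{key}:} The set $X_\infty$ is closed. If $x_0\in X\setminus X_\infty$, apply Proposition \ref{interior} to a ball whose closure misses $X_\infty$.

Suppose a strictly psh function $\varphi$ has a local maximum on $X_\infty$ at $x_0$. We may assume the maximum is strict. For a small ball and small $\delta>0$, the proposition applies with $\psi=\varphi-\varphi(x_0)+\delta$. Then $X$ has finite area near $x_0$, which is a contradiction.

\section{Hulls of real curves}

\subsection{Exposed points}

\begin{proposition}\label{exposed}
Let $\gamma$ be a smooth arc through $q$, closed in a neighborhood $U$ of $q$. Let $Y$ be a maximum set in $U\setminus\gamma$ with $q\in\overline Y$. Suppose a strictly psh function $\varphi$ satisfies $\varphi\le\varphi(q)=0$ on $Y$. Then, after shrinking $U$, there are coordinates $(z,w)\in\C\times\C^{n-1}$ centered at $q$, with $z=\tau+i\rho$, and an almost complex structure $J'$ such that:
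\begin{itemize}
\item[(i)] $\gamma=\{\rho=0,\ w=0\}$ and $Y\subset\{\rho>0,\ |w|\le C\rho^2\}$;
\item[(ii)] $J'=J$ on $\{\rho\ge0\}$, and $Y'=Y\cup\{w=0,\ \rho\le0\}$ is a smooth $J'$-complex graph over the $z$-plane.
\end{itemize}
\end{proposition}

\proof By Borel's lemma, extend a parametrization of $\gamma$ to a map $F(\tau+i\rho)$ such that $F_\rho-JF_\tau$ vanishes to infinite order on $\rho=0$. Complete $F_\tau$ to a complex frame along $F$, and use the added vectors to define the coordinates $w$. Then the restriction of $J-J_{st}$ to $\{w=0\}$ vanishes to infinite order on $\gamma$. In particular $J-J_{st}=O(|w|+\rho^2)$.

Along a $J$-holomorphic disc with unit tangent vector we therefore have $w_{\overline\zeta}=O(|w|+\rho^2)$ and $\Delta w=O(|w_\zeta|+|w|+|\rho|)$. Split $w_\zeta/|w|$ into components $a$ and $a'$, parallel and orthogonal to $w$. Where $w\ne0$ and $|w|\ge\rho^2$, we get $|\nabla\log|w||=|a|+O(1)$ and
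\begin{equation}\label{logw}
\Delta\log|w|=2|a'|^2+O(1+|a|+|a'|+|\rho|/|w|).
\end{equation}
It follows that $L(|w|^{1/2})\ge-C$ there. Put $\theta=\max(|w|^{1/2},|\rho|)$. At every point off $\gamma$, the function $\theta$ is touched from below by one of $|w|^{1/2},\rho,-\rho$, with Levi form at least $-C$. So the maximum property of $Y$ applies to $\theta$ as if $L\theta\ge-C$.

\paragraph{Step 1: flatness at $q$.} Write $x=(z,w)$. Subtracting $c|x|^2$, we may assume that $\varphi\le-c|x|^2$ on $\overline Y$. For large $C$, the function $\theta+C\varphi$ is nonpositive on $\overline Y\cap\gamma$ and on the part of $\overline Y$ in the boundary of a small ball. By the maximum property, $\theta\le-C\varphi$ on $Y$ near $q$. After shrinking $U$, we get on $Y$
\begin{equation}\label{flat}
|w|\le C|z|^2,\qquad|\rho|\le b_1\tau+b_2\rho+C|z|^2
\end{equation}
with real constants $b_1,b_2$. Replacing $z$ by $-z$ if necessary, we may assume $b_2\ge0$. Then near $q$ the set $Y$ has no points over a narrow sector around the negative imaginary axis.

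\paragraph{Step 2: propagation of gaps.} Fix a small constant $c_0\in(0,1/20)$. For nonreal $z_1$ put $R=|{\rm Im}\,z_1|/2$. Call $z_1$ {\it vacant} if $Y$ has no point over the disc $|z-z_1|\le c_0R$. Call $z_1$ {\it flat} if $|z_1|\le\delta$ and $|w|\le\delta R$ on the part of $Y$ over $|z-z_1|\le R$.

If $\delta$ is small in terms of $c_0$, the function
$$R^2|z-z_1|^{-2}+R^{-2}|w|^2$$
is strictly psh on $\{c_0R\le|z-z_1|\le R,\ |w|\le\delta R\}$. Suppose $z_1$ is flat and vacant. By the maximum property, this function is at most $1+\delta^2$ on $Y$ over $|z-z_1|\le R$. So $Y$ has no point over $|z-z_1|\le R/2$, and all points within $R/4$ of $z_1$ are vacant. Consequently, in a connected set of flat points, either all points are vacant or none is.

By (\ref{flat}), the nonzero points of the sector $\{\rho\le-|\tau|/20\}$ near $0$ are flat. If $c_0$ is small, Step 1 shows that some of them are vacant. Hence all of them are.

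\paragraph{Step 3: proof of (i).} For small $r>0$ and $|\tau_0|\le r/2$, consider
$$\Psi=\frac{\kappa\theta-\rho}{r}+\frac{2\rho^2-(\tau-\tau_0)^2+|w|^2}{r^2}$$
on the part of $\overline Y$ over the rectangle $|\tau|\le r$, $|\rho|\le r/10$. By (\ref{flat}), $\theta\le Cr$ there. Fix $\kappa>0$ small, independently of $r$. Then $\Psi\le0$ on $\gamma$, over the vertical sides and over the top side. By Step 2 there are no points over the bottom side.

The Levi form of the second fraction is at least $c/r^2$, and that of the first is at least $-C/r$. So for small $r$ the maximum property gives $\Psi\le0$. Taking $\tau_0=\tau$ yields $\kappa\theta\le\rho$ on $Y$ near $q$, which is (i).

By (i), all points of a small upper half-disc are flat. Since $q\in\overline Y$, not all of them are vacant, so none is. Thus every point of $\gamma$ near $q$ is approached by points of $Y$ whose projections tend to it nontangentially.

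\paragraph{Step 4: proof of (ii).} Write the Cauchy--Riemann equations of $J$ as $x_{\overline\zeta}=\mathcal A(x)\overline{x_\zeta}$, as in \cite{ST1}. Define $J'$ by the matrix equal to $\mathcal A(z,w)$ for $\rho\ge0$ and to $\mathcal A(z,w)-\mathcal A(z,0)$ for $\rho\le0$. It is smooth because $\mathcal A(z,0)$ is flat on $\rho=0$. The half-disc $\{w=0,\ \rho<0\}$ is $J'$-holomorphic in the coordinate $z$.

We claim that $Y'$ is a maximum set for $J'$. Only points $x\in\gamma$ need to be checked. Suppose a strictly $J'$-psh function $g$ has a local maximum on $Y'$ at $x$. Then $g_\tau(x)=0$, and the Hopf lemma on the lower half-disc gives $g_\rho(x)>0$. By (i), $g>g(x)$ at the points of $Y$ that approach $x$ nontangentially. This contradiction proves the claim.

By Theorem \ref{key}, $Y'_\infty$ is a maximum set. It lies in $\overline Y$, where $\varphi\le\varphi(q)$, so it does not contain $q$. Hence $Y'$ is a $J'$-complex curve near $q$. By (i) and the constancy theorem, its tangent cone at $q$ is a multiple of the line $\{w=0\}$. The multiplicity is one, as we see on the side $\rho<0$. Now (R2) gives (ii).

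\subsection{Area near an exposed half-disc}

\begin{lemma}\label{thullen}
In the situation of Proposition \ref{exposed}, let $C'$ be a $J$-complex curve in $U\setminus(Y\cup\gamma)$. Then $C'$ has finite area near every point of $Y$ close to $q$.
\end{lemma}

\proof Put $S=Y\cup\gamma$. We may assume that $\varphi\le-c|x|^2$ on $S$. In coordinates where $Y'=\{w=0\}$ and $J'=J_{st}$ on $Y'$, formula (\ref{logw}) holds without the term $|\rho|/|w|$ and for all $w\neq0$. So $-\log(-\log|w|)$ has Levi form bounded below; this is Rosay's observation \cite{Ro}. Adding a strictly psh function, we obtain a smooth function $g\le0$ on $U\setminus Y'$ that is $J'$-psh and tends to $-\infty$ at $Y'$. It is $J$-psh where $\rho\ge0$.

Return to the coordinates of Proposition \ref{exposed}, and put $\varrho=\rho-C(\rho^2+|w|^2)$ with $C$ large. After shrinking $U$, the function $-\varrho$ is strictly psh, $\varrho>0$ on $Y$, and $\varrho=0$ on $\gamma$. Fix a cut-off function $\chi\ge0$ in $U$, equal to $1$ near $q$.

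We first bound the flux of $C'$ through the negative levels of $\varrho$. Choose $a\ge0$, vanishing near $\supp\chi$ and positive outside a compact subset of $U$, so small that $-\varrho-a$ is psh. Choose a cut-off function $\chi_1\ge0$ equal to $1$ near $\{a=0\}$. The function $F=f_\lambda(-\varrho-a)$ is psh and vanishes near $S$, so $[C'](dd^c(\chi_1F))=0$. The set $\supp d\chi_1\cap\supp F$ lies in a fixed compact set disjoint from $S$, where $C'$ has finite area. Therefore $[C'](\chi_1dd^cF)\le C$, and hence
\begin{equation}\label{neg}
[C']\big(\chi f_\lambda''(-\varrho)\,d\varrho\wedge d^c\varrho\big)\le C\qquad\text{uniformly in }\lambda .
\end{equation}

Next put $G=\int_{-\infty}^{\varrho}(1-f_\lambda'(-s))\,ds$. Then $G=0$ where $\varrho\le-3\lambda$, and $G\to\max(\varrho,0)$ uniformly as $\lambda\to0$. On complex lines,
$$dd^cG\le f_\lambda''(-\varrho)\,d\varrho\wedge d^c\varrho .$$
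Let $\psi=\varphi+c_1$, with $c_1>0$ so small that $\chi=1$ near $S\cap\{\psi\ge0\}$. For $0<\delta<1$ the function $\Psi=\Theta(\psi+\delta g)$ is smooth and vanishes near $Y'\supset S$. Stokes' formula for $\chi(G\,d^c\Psi-\Psi\,d^cG)$ gives
$$[C'](\chi G\,dd^c\Psi)=[C'](\chi\Psi\,dd^cG)-[C']\big(d\chi\wedge(G\,d^c\Psi-\Psi\,d^cG)\big).$$
The first term on the right is bounded above by (\ref{neg}). The integrand of the second is supported in $\supp d\chi\cap\{\psi\ge0,\ \varrho\ge-3\lambda\}$. For small $\lambda$ this lies in a fixed compact set disjoint from $Y'$. So the second term is bounded uniformly in $\lambda$ and $\delta$.

For fixed $\delta$, the curve $C'$ has finite area on $\supp(\chi\Psi)$, so we may let $\lambda\to0$. Where $\varrho>0$ we have $L\Psi\ge\Theta'(\psi+\delta g)L\psi$. Letting $\delta\to0$, we conclude that
$$\int_{C'}\chi\max(\varrho,0)\,\Theta'(\psi)\,d\HH<\infty .$$
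The integrand is positive at the points of $Y$ close to $q$. This proves the lemma.

\subsection{Proof of Theorem \ref{main}}

Let $\Gamma$ be the real curve containing $K$, and let $\varphi$ be a strictly psh exhaustion of $M$. By Lemma \ref{hull}, $X=\widehat K\setminus K$ is a maximum set in $M\setminus K$. By Theorem \ref{key}, so is $X_\infty$.

Suppose $X_\infty\ne\emptyset$. The function $\varphi$ attains its maximum on the compact set $\overline{X_\infty}$ at a point $q$, and $q\in K$ by the maximum property. Since $\dist(\cdot,\Gamma)^2$ is strictly psh near $\Gamma$, no nonempty relatively open part of $X_\infty$ lies in $\Gamma$. Hence Proposition \ref{exposed} applies near $q$ to $Y=X_\infty\setminus\Gamma$. By Theorem \ref{key}, $X\setminus(Y\cup\Gamma)$ is a $J$-complex curve near $q$. By Lemma \ref{thullen}, $X$ has finite area near the points of $Y$ close to $q$. This contradicts $Y\subset X_\infty$.

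Thus $X_\infty=\emptyset$, and $X$ is a $J$-complex curve in $M\setminus K$. Let $\chi\ge0$ be a cut-off function equal to $1$ near $K$, supported where $\phi=\dist(\cdot,\Gamma)^2$ is smooth and strictly psh. The function $\chi f_\lambda(\phi)$ vanishes near $K$, so $[X](dd^c(\chi f_\lambda(\phi)))=0$. The terms containing derivatives of $\chi$ are bounded uniformly in $\lambda$. Hence so is the area of $X\cap\{\chi=1,\ \phi\ge3\lambda\}$. It follows that $X$ has finite area.

Finally, $\partial[X]$ is an integral flat cycle supported in $K\subset\Gamma$. By the constancy theorem, it is an integer combination of the closed curves contained in $K$. This proves the theorem.

\paragraph{Proof of Corollary \ref{cor}:} Let $C_j$ be an irreducible component of $\widehat K\setminus K$. As above, $\partial[C_j]$ is an integer combination of closed curves in $K$. It is nonzero, because $\partial[C_j](d^c\varphi)=[C_j](dd^c\varphi)>0$. This proves (a).

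In (b), it follows that $\partial[C_j]=n_j[\gamma]$ with $n_j\ne0$ for every $j$. Let $q$ be a point where $\varphi$ is maximal on $\overline C$. Then $q\in\gamma$, and by Proposition \ref{exposed} the curve $C$ is a single smooth half-disc near $q$. So there is only one component, and $n_1=\pm1$.

In (c), necessity follows from Stokes' formula. Conversely, suppose $\int_\gamma d^cu>0$ for all strictly psh $u$. If $\widehat\gamma=\gamma$, then Lemma \ref{hull} gives a strictly psh $u$ equal to $\dist(\cdot,\gamma)^2$ near $\gamma$, and for it $\int_\gamma d^cu=0$. Hence $\widehat\gamma\ne\gamma$, and (b) gives a curve $C$ with $\partial[C]=\pm[\gamma]$. The sign is $+$ because $\int_\gamma d^c\varphi>0$.

\begin{thebibliography}{99}
\bibitem{Al} H. Alexander, Polynomial approximation and analytic structure, Duke Math. J. 38 (1971).
\bibitem{AW} H. Alexander and J. Wermer, Linking numbers and boundaries of varieties, Ann. of Math. 151 (2000).
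\bibitem{All} W. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{Ba} R. Basener, A condition for analytic structure, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{Bi} E. Bishop, Holomorphic completions, analytic continuation, and the interpolation of semi-norms, Ann. of Math. 78 (1963).
\bibitem{DSS} C. De Lellis, E. Spadaro and L. Spolaor, Regularity theory for 2-dimensional almost minimal currents III: blowup, J. Differential Geom. 116 (2020); arXiv:1508.05510.
\bibitem{DL} T.-C. Dinh and M. Lawrence, Polynomial hulls and positive currents, Ann. Fac. Sci. Toulouse Math. 12 (2003).
\bibitem{DNN} T.-C. Dinh, D.-B. Nguyen and V.-A. Nguyen, Siu's analyticity theorem for positive pluriharmonic currents, arXiv:2606.29680.
\bibitem{DS} J. Duval and N. Sibony, Polynomial convexity, rational convexity, and currents, Duke Math. J. 79 (1995).
\bibitem{Fe} H. Federer, Geometric Measure Theory, Springer, 1969.
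\bibitem{FS} J. E. Forn\ae ss and N. Sibony, Harmonic currents of finite energy and laminations, Geom. Funct. Anal. 15 (2005).
\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985).
\bibitem{HL} F. R. Harvey and H. B. Lawson, Boundaries of positive holomorphic chains and the relative Hodge question, arXiv:math/0610533.
\bibitem{IR} S. Ivashkovich and J.-P. Rosay, Schwarz-type lemmas for solutions of $\overline\partial$-inequalities and complete hyperbolicity of almost complex manifolds, Ann. Inst. Fourier 54 (2004).
\bibitem{Ma} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge Univ. Press, 1995.
\bibitem{RT} T. Rivi\`ere and G. Tian, The singular set of 1-1 integral currents, Ann. of Math. 169 (2009).
\bibitem{Ro} J.-P. Rosay, The pluri-polarity of $J$-holomorphic curves, Math. Z. 253 (2006).
\bibitem{Si} N. Sibony, Analytic structure in the spectrum of a uniform algebra, in Lecture Notes in Math. 512, Springer, 1976.
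\bibitem{Sk} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$, Bull. Soc. Math. France 100 (1972).
\bibitem{Sl} Z. S\l odkowski, Local maximum property and $q$-plurisubharmonic functions in uniform algebras, J. Math. Anal. Appl. 115 (1986).
\bibitem{St} G. Stolzenberg, Uniform approximation on smooth curves, Acta Math. 115 (1966).
\bibitem{ST1} A. Sukhov and A. Tumanov, Filling hypersurfaces by discs in almost complex manifolds of dimension 2, arXiv:math/0505459.
\bibitem{ST2} A. Sukhov and A. Tumanov, Filling real hypersurfaces by pseudoholomorphic discs, J. Geom. Anal. 18 (2008); arXiv:0710.3175.
\bibitem{We} J. Wermer, The hull of a curve in $\C^n$, Ann. of Math. 68 (1958).
\end{thebibliography}
\end{document}
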